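\documentclass[12pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\word}[1]{\langle #1\rangle}

\title{Classification of the intervals\\ between context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
Given context-free languages \(L\subseteq U\), order the context-free
languages between them by inclusion, ignoring finite differences.
Maslic and Shallit recently solved Bucher's density problem by showing
that such an interval can have exactly two elements. We determine all
the intervals. Up to isomorphism, they are precisely the bounded upper
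semilattices with a \(\Sigma^0_2\) presentation. In particular, every
finite lattice occurs. A single deterministic one-counter language
serves as \(U\) in all cases. The same classification holds for
one-counter languages, linear languages, and rational relations.

It follows that the only first-order laws obeyed by all intervals are
those of bounded semilattices, and that the first-order theory of the
context-free languages under inclusion is undecidable. We also show that
the existence of an intermediate language in Bucher's sense is
\(\Sigma^0_3\)-complete.
\end{abstract}

\section{Intervals of languages and the main theorem}\label{sec:intro}

\subsection{The question}

Write \(X\subseteq^*Y\) if \(X\setminus Y\) is finite, and \(X=^*Y\) if
\(X\subseteq^*Y\subseteq^*X\). Let \(L\subseteq U\) belong to a family
\(\mathcal L\) of languages. The \emph{interval} \([L,U]\) of
\(\mathcal L\) is the set of \(=^*\)-classes of languages
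\(K\in\mathcal L\) with \(L\subseteq K\subseteq U\), ordered by
\(\subseteq^*\). Bucher's problem of 1980 \cite{bucher} was whether an
interval of the context-free languages with more than one element must
have more than two, that is, whether it must contain a \(K\) with
\begin{equation}\label{eq:bucher}
 L\subseteq K\subseteq U,\qquad K\neq^*L,\qquad K\neq^*U.
\end{equation}
Maslic and Shallit \cite{ms} gave a counterexample.

Behind this problem is a broader one: what can lie between two
context-free languages? For regular languages the answer is short, since
every interval with more than one element is the countable atomless
Boolean algebra. We show that for context-free languages there are just
two restrictions. One comes from closure under union, and the other from
decidability of membership.

A \emph{bounded semilattice} is a partially ordered set with a least and
a greatest element in which any two elements have a least upper bound,
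their \emph{join}. It is \emph{\(\Sigma^0_2\)-presentable} if it has a
sequence of elements \(g_1,g_2,\ldots\), possibly with repetitions, such
that
\begin{enumerate}
\item every element equals \(g_I=\bigvee_{i\in I}g_i\) for some finite
set \(I\), where \(g_\varnothing\) is the least element;
\item the relation \(g_k\leq g_I\) between \(k\) and \(I\) is
\(\Sigma^0_2\), that is, it has the form
\(\exists s\,\forall t\ \rho(k,I,s,t)\) with \(\rho\) decidable.
\end{enumerate}
For \(c\geq1\), define the following languages over \(\{a,b\}\):
\begin{equation}\label{eq:U}
 E=\{a^pb^p:p\geq1\},\qquad F=a^+b^+,\qquad U_c=E^*F^cE^*.
\end{equation}

\begin{theorem}\label{thm:main}
A partially ordered set is isomorphic to an interval of the context-free
languages if and only if it is a \(\Sigma^0_2\)-presentable bounded
semilattice. There is an absolute constant \(c\) such that the interval
can always be taken to be \([L,U_c]\), with \(L\) a one-counter language.

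The intervals of the one-counter languages, of the linear languages, and
of the binary rational relations have exactly the same isomorphism types.
\end{theorem}

For example, every finite lattice is an interval, whether or not it is
distributive. So is every computable linear order with two endpoints.
Density is one first-order property that intervals might have had. The
theorem settles the corresponding question for every such property.

\begin{corollary}\label{cor:logic}
\leavevmode
\begin{enumerate}
\item[(a)] A first-order sentence about partial orders holds in all
intervals of the context-free languages if and only if it holds in all
bounded semilattices.
\item[(b)] The context-free languages over \(\{a,b\}\), ordered by
inclusion, have an undecidable first-order theory. So does their quotient
by \(=^*\).
\item[(c)] Given grammars for \(L\) and \(U\), the existence of a
context-free \(K\) satisfying \eqref{eq:bucher} is
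\(\Sigma^0_3\)-complete. It remains \(\Sigma^0_3\)-hard when \(U=U_c\)
and \(L\) is a one-counter subset with \(U\setminus L\) infinite.
\end{enumerate}
\end{corollary}

\subsection{Outline of the proof}

One-counter automata are nondeterministic unless stated otherwise, and
have zero tests and \(\varepsilon\)-moves. Their languages are closed
under union, concatenation, star, and finite changes. A \emph{Presburger
set} is a subset of \(\N^k\) that is first-order definable in
\((\N,+)\). By quantifier elimination, it is a Boolean combination of
linear inequalities and congruences; for \(k=1\), it is ultimately
periodic. Parikh's theorem says that the vectors of letter counts of a
context-free language form a Presburger set \cite{parikh,gs}. Standard
facts about transducers and rational relations can be found in
\cite{berstel}.

Let \(T_n\subseteq\{1,\ldots,n\}\) be given for all \(n\geq4\). For a
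finite set \(I\) of positive integers, put
\[
 Y_I=\{n\geq4:T_n\cap I\neq\varnothing\}.
\]
Most of the paper is devoted to the following statement, which lets us
prescribe all the intermediate languages.

\begin{theorem}\label{thm:prescribe}
There is a constant \(c\) with the following property. From a Turing
machine computing \(n\mapsto T_n\), one can construct a one-counter
language \(L\subseteq U_c\) such that \(U_c\setminus L\) consists of
distinct words \(w_4,w_5,\ldots\), and the following are equivalent for
every \(X\subseteq\{4,5,\ldots\}\):
\begin{enumerate}
\item[(i)] \(L\cup\{w_n:n\in X\}\) is context-free;
\item[(ii)] \(L\cup\{w_n:n\in X\}\) is a one-counter language;
\item[(iii)] \(X\) is cofinite, or \(X=^*Y_I\) for some finite \(I\).
\end{enumerate}
\end{theorem}

A word of \(F^*\) factors uniquely into \emph{blocks} \(a^pb^q\) with
\(p,q\geq1\). A block is \emph{balanced} if \(p=q\). Thus \(U_c\)
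consists of the words with at least \(c\) blocks whose unbalanced blocks
all lie among \(c\) consecutive ones; a deterministic one-counter
automaton can check this. For a sequence
\(\mathbf p=(p_1,\ldots,p_\mu)\) of positive integers, write
\[
 \word{\mathbf p}=a^{p_1}b^{p_1}\cdots a^{p_\mu}b^{p_\mu}.
\]

Section~\ref{sec:grammar} shows that a grammar for a subset of \(U_c\)
can inspect only one window of \(c\) consecutive terms of \(\mathbf p\),
apart from bounded information about each of the others. It can require
that a window with a given property exist. This one-sided test is why
unions appear in (iii), but intersections and complements do not.
Section~\ref{sec:counter} shows that one window is enough to detect an
error in an encoded computation.

In Section~\ref{sec:program}, the word \(w_n\) is made to encode a
computation that finds \(T_4,\ldots,T_n\) and then displays \(T_n\) in
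the binary digits of a fraction. Section~\ref{sec:traces} proves that a
window test can detect the display of a fixed number, but that everything
else it sees infinitely often occurs in almost all \(w_n\). This gives
Theorem~\ref{thm:prescribe}. Section~\ref{sec:linear} treats linear
languages and rational relations. Section~\ref{sec:mainproof} chooses the
sets \(T_n\) for a given semilattice and proves Theorem~\ref{thm:main}
and Corollary~\ref{cor:logic}.

\subsection{Earlier work}

Bucher's problem arose from the study of dense hierarchies of grammatical
families; see Maurer, Salomaa, and Wood \cite{msw}. Related questions
were studied by Domaratzki, Shallit, and Yu \cite{dsy} and by Yamakami
and Kato \cite{yk}. Sin'ya showed that an intermediate language exists
when both endpoints are unambiguous and their difference is infinite. We
refer to \cite[Section~1.3]{ms} for this result and further history.

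The closest work is that of Maslic and Shallit \cite{ms}. We take from
them the plan of using the upper language to restrict the grammars below
it. We also take their encoding of affine register programs, in which all
values are scaled by a highly divisible number and each step is written
several times. Recognizing invalid computations by guessing an error goes
back to Hartmanis \cite{hartmanis}. The upper language in \cite{ms} is
built from palindromes, and its intermediate languages correspond to
regular sets. Every interval obtained in that way is a Boolean algebra,
so even the three-element chain needs a different construction.

Theorem~\ref{thm:main} has a counterpart in computability theory. Lachlan
\cite{lachlan} proved that the Boolean algebras arising as the lattice of
recursively enumerable supersets of a recursively enumerable set, modulo
finite sets, are exactly those with a \(\Sigma^0_3\) presentation. See
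Nies \cite{nies} for coding and undecidability in such structures. The
approximation of \(\Sigma^0_2\) sets used in Lemma~\ref{lem:represent} is
the standard method of true stages \cite{soare,ls}.

\section{Extracting a local test from a grammar}\label{sec:grammar}

For \(M\geq1\), the \emph{\(M\)-classes} are the singletons \(\{p\}\)
with \(1\leq p<M\) and the sets \(\{p\geq M:p\equiv k\pmod M\}\). Given
finitely many ultimately periodic sets of positive integers, there are
arbitrarily large \(M\) for which each is a union of \(M\)-classes.

Let \(\mathcal S\) be a set of finite sequences of positive integers,
each of length at least \(c\). Call \(\mathcal S\) \emph{\(c\)-local} if
there is an \(M\) with the following property. For every ultimately
periodic sequence \(\sigma=(\sigma_1,\sigma_2,\ldots)\) of \(M\)-classes,
there is a Presburger set \(S\subseteq\N^{c+2}\) such that
\begin{equation}\label{eq:local}
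 (p_1,\ldots,p_\mu)\in\mathcal S
 \quad\Longleftrightarrow\quad
 (i,\mu,p_{i+1},\ldots,p_{i+c})\in S\ \text{ for some }0\leq i\leq\mu-c
\end{equation}
whenever \(\mu\geq c\) and \(p_j\in\sigma_j\) for all \(j\leq\mu\).

\begin{lemma}\label{lem:window}
If \(K\subseteq U_c\) is context-free, then
\(\{\mathbf p:\word{\mathbf p}\in K\}\) is \(c\)-local.
\end{lemma}

\begin{proof}
Take a grammar for \(K\) in Chomsky normal form, with set of variables
\(V\). Fix a parse tree of a word \(w=\word{p_1,\ldots,p_\mu}\in K\).
By a node we mean a node labelled with a variable.

\paragraph{Cutting a block into pieces.}
The \emph{pieces} of block \(j\) are the maximal nodes whose yields lie
inside that block. Their yields partition the block. Put \(C=4|V|+1\),
and call the block \emph{wide} if it has more than \(C\) pieces.

Suppose block \(j\) is wide. At most one piece yields both letters. Each
of the others yields only \(a\)'s or only \(b\)'s, and is a left or a
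right child. Hence more than \(|V|\) pieces are of the same one of these
four kinds, and two of them have parents with the same label \(X\).

Suppose these two pieces are right children. By maximality, the yield of
each parent extends past the left end of the block. It therefore contains
the factor \(ba\) at the boundary of blocks \(j-1\) and \(j\). The two
parents are distinct and nested, so they give a derivation
\(X\Rightarrow^*uXv\) with \(u,v\) terminal words. Here \(v\) is the part
of the block between the right ends of the two pieces, which is a
nonempty power of one letter. For left children the same holds with left
and right exchanged.

In either case, let \(\nu\) be the lower parent. Inserting \(k\) copies
of this derivation at \(\nu\) inserts two words \(z^k\) and
\(\bar z^{\,k}\) into \(w\), one at each end of the yield of \(\nu\),
where
\begin{enumerate}
\item \(z\) is a nonempty power of a letter, and \(z^k\) is inserted
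between two letters of block \(j\);
\item the part of \(w\) between the two insertions contains \(ba\).
\end{enumerate}

\paragraph{Wide blocks are close together.}
Suppose that blocks \(j_1\) and \(j_2\) are wide and \(j_2-j_1\geq c\).
Perform both insertions, with words \(z_1,\bar z_1\) and exponent \(k_1\)
for the first, and \(z_2,\bar z_2\) and \(k_2\) for the second. Choose
\[
 k_1>|w|+3|\bar z_2|,\qquad
 k_2>k_1(|z_1|+|\bar z_1|)+|w|+3|\bar z_2|.
\]
The result is a word \(w'\in K\subseteq U_c\). For \(\iota=1,2\), let
\(\beta_\iota\) be the block of \(w'\) containing the inserted factor
\(z_\iota^{k_\iota}\). Between these two factors, \(w'\) has
\((ba)^{j_2-j_1}\) as a subsequence. So the indices of \(\beta_1\) and
\(\beta_2\) differ by at least \(c\). By property 2, \(\beta_\iota\) does
not meet the inserted factor \(\bar z_\iota^{\,k_\iota}\).

The \emph{imbalance} of a block is its number of \(a\)'s minus its number
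of \(b\)'s. The imbalance of \(\beta_2\) differs from \(\pm k_2|z_2|\) by
at most \(k_1|\bar z_1|+|w|\), so it is nonzero.

Now consider \(\beta_1\). If \(\bar z_2\) is a power of one letter, then
\(\bar z_2^{\,k_2}\) lies wholly inside or wholly outside \(\beta_1\).
Otherwise \(\bar z_2\bar z_2\) contains \(ba\), so fewer than
\(3|\bar z_2|\) letters of \(\bar z_2^{\,k_2}\) lie in \(\beta_1\). Thus
the imbalance of \(\beta_1\) is
\[
 \pm k_1|z_1|+\delta k_2+\eta,
 \qquad \delta\text{ an integer},\quad |\eta|\leq|w|+3|\bar z_2|.
\]
This is nonzero, by the choice of \(k_1\) if \(\delta=0\) and by the
choice of \(k_2\) otherwise. Both blocks are unbalanced, contrary to
\(w'\in U_c\). Hence all wide blocks lie among \(c\) consecutive blocks.

\paragraph{Replacing the other blocks.}
For each \(\alpha\in V^+\) of length at most \(C\), the set
\(\{p\geq1:\alpha\Rightarrow^*a^pb^p\}\) is ultimately periodic. This
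follows from Parikh's theorem applied to the words of \(a^*b^*\) derived
from \(\alpha\). Choose \(M\) so that all these sets are unions of
\(M\)-classes. For a class \(\gamma\), let \(A_\gamma\) be the finite set
of such \(\alpha\) that derive \(a^pb^p\) for one, and hence every,
\(p\in\gamma\).

Given \(\sigma\), let \(S\) consist of the tuples
\((i,\mu,x_1,\ldots,x_c)\) with \(i+c\leq\mu\) for which the set
\begin{equation}\label{eq:forms}
 A_{\sigma_1}\cdots A_{\sigma_i}\,\word{x_1,\ldots,x_c}\,
 A_{\sigma_{i+c+1}}\cdots A_{\sigma_\mu}
\end{equation}
contains a sentential form of the grammar. The implication from right to
left in \eqref{eq:local} is immediate. For the converse, choose \(c\)
consecutive blocks containing all the wide blocks of a parse tree, and
cut the tree at the pieces of the other blocks.

Finally, the sentential forms make up a context-free language. Since
\(\sigma\) is ultimately periodic, a finite transducer can guess and
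check a factorization as in \eqref{eq:forms}, with an arbitrary word of
\(F^c\) in the middle. Using distinct output letters, it records \(i\),
\(\mu\), and the \(2c\) exponents of the middle word as letter counts.
The image is context-free. Apply Parikh's theorem and require the two
exponents of each middle block to agree. This shows that \(S\) is a
Presburger set.
\end{proof}

\section{Testing tables with one counter}\label{sec:counter}

This section adapts the error tests of \cite{ms} so that they stay inside
\(U_c\). Fix positive integers \(d\) and \(h\), and put \(r=2dh\) and
\(c=2r\). A \emph{row} is a vector of \(d\) positive integers. A
\emph{table} is a sequence of rows \(\mathbf u_0,\ldots,\mathbf u_m\)
with \(m\geq2\). Its \emph{code} is the sequence of \(rm\) integers
obtained by writing \(h\) copies of the pair
\((\mathbf u_i,\mathbf u_{i+1})\) for each \(i=0,\ldots,m-1\) in turn.
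The \(r\) integers written for one value of \(i\) form a \emph{record}.
A \emph{condition} is a Boolean combination of at most \(h\) linear
inequalities, with integer coefficients, in the entries of two rows.

\begin{lemma}\label{lem:tests}
\leavevmode
\begin{enumerate}
\item[(a)] For each condition \(\Psi\) there is a one-counter language
\(J_\Psi\subseteq U_c\) such that, if \(\mathbf p\) is the code of a
table, then \(\word{\mathbf p}\in J_\Psi\) exactly when some pair of
consecutive rows satisfies \(\Psi\).
\item[(b)] Let \(\Psi_{\rm init},\Psi_{\rm step},\Psi_{\rm fin}\) be
conditions. Call a table valid if its first pair of consecutive rows
satisfies \(\Psi_{\rm init}\), every such pair satisfies
\(\Psi_{\rm step}\), and the last satisfies \(\Psi_{\rm fin}\). Let \(D\)
be the set of words \(\word{\mathbf p}\), where \(\mathbf p\) is the code
of a valid table. Then \(U_c\setminus D\) is a one-counter language.
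\end{enumerate}
Both automata can be constructed from the conditions.
\end{lemma}

\begin{proof}
A \emph{basic test} for a linear inequality in \(g\) variables is a subset
of \(F^g\) that contains \(\word{p_1,\ldots,p_g}\) exactly when the
inequality holds. We impose no requirement on words with unbalanced
blocks. Every inequality has a one-counter basic test: add the
coefficient of \(p_j\) for each \(a\) in block \(j\), keeping the sign of
the total in the finite control.

Pad the list of inequalities in \(\Psi\) to length \(h\). For each
assignment of truth values that satisfies \(\Psi\), concatenate \(h\)
basic tests on \(2d\) blocks each. The \(j\)th tests the \(j\)th
inequality or its negation, according to the assignment. The union
\(W_\Psi\subseteq F^r\) of these concatenations evaluates \(\Psi\)
correctly on a record. With \(Q=(E^r)^*\), part (a) holds for
\[
 J_\Psi=Q\,(W_\Psi E^r\cup E^rW_\Psi)\,Q .
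\]
For (b), take the union of the following finitely many languages:
\begin{enumerate}
\item \(QE^iF^cE^jQ\), where \(0\leq i,j<r\) and \(r\nmid i+j\);
\item \(E^*F^i(F\setminus E)F^{c-1-i}E^*\), where \(0\leq i<c\);
\item \(QWQ\), where \(W\subseteq F^c\) is a basic test for \(p_i<p_j\),
and \(i,j\) are any two positions in a pair of consecutive records that
should hold the same entry of the same row;
\item \(W_{\neg\Psi_{\rm init}}E^rQ\), \(J_{\neg\Psi_{\rm step}}\), and
\(QE^rW_{\neg\Psi_{\rm fin}}\).
\end{enumerate}
Each is a one-counter subset of \(U_c\) disjoint from \(D\). A word of
\(U_c\) avoiding the first two kinds has only balanced blocks, and their
number is a multiple of \(r\). If it avoids the third kind too, it
represents the code of a table. If it also avoids the fourth, that table
is valid.
\end{proof}

\section{A program that displays finite sets}\label{sec:program}

\subsection{The digits to be displayed}

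Fix a computable sequence of sets \(T_n\subseteq\{1,\ldots,n\}\),
\(n\geq4\). Let \(s_n\) be the binary word made of \(2n\) segments of
length \(n!\), where segment \(k\) is
\[
 \begin{cases}
 0^{n!-k}1^k,&\text{if }k\in T_n\text{ or }n<k\leq2n;\\
 0^{n!},&\text{otherwise.}
 \end{cases}
\]
Since \(n!\geq3n\), every maximal run of ones is preceded by at least
\(n\) zeros. It ends at a position divisible by \(n!\). The runs of
lengths \(n+1,\ldots,2n\) will serve to hide the residues of the large
elements of \(T_n\). Put
\[
 \ell_n=|s_n|=2n\cdot n!,\qquad N_n=n!\,2^{\ell_n},\qquad
 X_n=n!\,(s_n)_2,
\]
where \((s_n)_2\) is the value of \(s_n\) in base 2. Thus the binary
digits of \(X_n/N_n\) are \(s_n000\cdots\). For dyadic fractions we always
use the expansion ending in zeros.

\subsection{The program}

As in \cite{ms}, a program has finitely many states and finitely many
registers holding natural numbers. An instruction tests linear
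inequalities, performs an affine update with integer coefficients, and
changes the state. Counter machines are a special case, so these programs
can compute every partial computable function \cite{minsky}.

Our program has registers \(e,x,y,t,R,\tau\) and some work registers.
Every instruction adds one to \(\tau\). The register \(e\) permanently
holds an index of a Turing machine for \(n\mapsto T_n\). The initial
state is \(\st S\), and all other registers are initially zero.

At \(\st S\), a deterministic subroutine begins. It finds the least
\(n\geq4\) with \(N_n>y\), computes \(T_n\) by simulating machine \(e\),
and arrives in state \(\st A_1\) with
\[
 (x,y,t)=(X_n,N_n,N_n^2).
\]
It does not alter \(R\). We say that it begins \emph{round \(n\)}. The
remaining instructions are as follows.

\begin{center}
\begin{tabular}{cllc}
\hline
State & Condition & Assignments & New state\\
\hline
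\(\st A_1\) & \(t\leq\tau+y\) & \(t:=t+y\) & \(\st A_1\)\\
\(\st A_1\) & \(t>\tau+y\) & none & \(\st A_2\)\\
\(\st A_2\) & \(\tau<t\) & \(R:=R+t\) & \(\st A_2\)\\
\(\st A_2\) & \(\tau\geq t\) & set \(t\) and the work registers to \(0\) & \(\st C_1\)\\
\(\st C_1\) & true & none & \(\st C_2\)\\
\(\st C_2\) & true & none & \(\st C_3\)\\
\(\st C_3\) & true & \(x:=0,\ R:=0\) & \(\st S\)\\
\(\st C_3\) & true & none & \(\st Z\)\\
\(\st Z\) & \(2x<y\) & \(x:=2x\) & \(\st Z\)\\
\(\st Z\) & \(2x\geq y\) & \(x:=2x-y\) & \(\st Z\)\\
\hline
\end{tabular}
\end{center}

The program does not depend on the sets \(T_n\); only the initial value
of \(e\) does. Its only choice is at \(\st C_3\). A finite computation is
\emph{complete} if it ends in state \(\st Z\) with \(\tau=R\).

\begin{lemma}\label{lem:run}
For each \(n\geq4\), exactly one complete computation enters \(\st Z\) in
round \(n\). Call it computation \(n\), and let \(m_n\) be its number of
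steps. There are integers \(t_4<t_5<\cdots\) with the following
properties.
\begin{enumerate}
\item[(a)] The numbers \(\ell_n,N_n,t_n,m_n\) are multiples of \(n!\),
and
\[
 \ell_n+4\leq N_n,\qquad N_n^2\leq t_n,\qquad N_nt_n\leq m_n.
\]
\item[(b)] If \(n'\geq n\), computations \(n\) and \(n'\) agree at times
\(0,\ldots,t_n+3\).
\item[(c)] At each time \(i>t_n\) of computation \(n\), we have
\((y,R,\tau)=(N_n,m_n,i)\), the register \(t\) and the work registers are
zero, and \(x<N_n\) is a multiple of \(n!\).
\item[(d)] At times \(t_n+1,t_n+2,t_n+3\), the states are
\(\st C_1,\st C_2,\st C_3\), and \(x=X_n\). At time \(t_n+4+j\), the state
is \(\st Z\), and the digits of \(x/N_n\) are those of \(s_n000\cdots\)
with the first \(j\) deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(N_n\) is increasing, the rounds are numbered \(4,5,\ldots\) in
order. In round \(n\), each pass through the loop at \(\st A_1\) increases
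\(t-\tau\) by \(N_n-1>0\). So the loop ends, with \(t\) equal to a
multiple \(t_n\geq N_n^2\) of \(N_n\). The program enters \(\st A_2\) with
\(R=0\) at a time no later than \(t_n-N_n\). It adds \(t_n\) to \(R\) at
least \(N_n\) times and reaches \(\st C_1\) at time \(t_n+1\). If it goes
on to \(\st Z\), then \(R\) stays fixed, so \(\tau=R\) holds exactly once.
Each step at \(\st Z\) doubles \(x\) modulo \(N_n\). All the assertions
follow.
\end{proof}

\subsection{Words representing the complete computations}

Number the states, and write a configuration as a vector
\(\mathbf v=(v_1,\ldots,v_{d-2})\) listing the state and the registers.
We represent it by a row
\[
 \bigl(\kappa,\ B,\ B(v_1+1),\ \ldots,\ B(v_{d-2}+1)\bigr),
\]
where \(\kappa\) is called the \emph{clock} and \(B\) the
\emph{multiplier}. A linear inequality in the coordinates of one or two
configurations becomes, on multiplication by their common multiplier, a
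linear inequality in the entries of their rows. We can therefore write
the following conditions on two rows, with primes marking the second.
\begin{enumerate}
\item \(\Psi_{\rm init}\): \(\kappa=1\), and \(\mathbf v\) is the initial
configuration.
\item \(\Psi_{\rm step}\): \(\kappa'=\kappa+1\), \(B'=B\), and some
instruction leads from \(\mathbf v\) to \(\mathbf v'\).
\item \(\Psi_{\rm fin}\): \(\kappa'=B'+1\), and \(\mathbf v'\) has state
\(\st Z\) and satisfies \(\tau=R\).
\end{enumerate}
The number of inequalities does not depend on \(e\). Fix an \(h\geq4\)
that bounds it. From now on \(c=4dh\), an absolute constant.

An arbitrary row represents a vector of rational numbers. In a valid
table, however, the first vector is the initial configuration, and by
induction the vectors form a computation
\(\mathbf v_0,\ldots,\mathbf v_m\). This computation is complete, the
clock in row \(i\) is \(i+1\), and \(B=m\). Conversely, every complete
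computation gives a valid table in this way.

Let \(\mathbf p_n\) be the code of the table for computation \(n\), and
put
\begin{equation}\label{eq:L}
 w_n=\word{\mathbf p_n},\qquad L=U_c\setminus\{w_n:n\geq4\}.
\end{equation}
The words \(w_n\) are distinct members of \(U_c\). By
Lemma~\ref{lem:tests}(b), a one-counter automaton for \(L\) can be
constructed from \(e\).

\section{What a local test can detect}\label{sec:traces}

\begin{proposition}\label{prop:trace}
If \(\mathcal S\) is \(c\)-local, then
\(X=\{n\geq4:\mathbf p_n\in\mathcal S\}\) is cofinite, or \(X=^*Y_I\) for
some finite \(I\).
\end{proposition}

\begin{proof}
Let \(M\) be as in the definition of locality. For \(n\geq M\), every
term of \(\mathbf p_n\) other than a clock is a positive multiple of
\(M\). The clock at a given position is independent of \(n\), and the
\(M\)-classes of the clocks are ultimately periodic. So one sequence
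\(\sigma\), and one set \(S\) in \eqref{eq:local}, serve for all
\(n\geq M\).

\paragraph{Writing the test as a formula.}
Write \(m=m_n\), and let
\[
 \mathbf f_i=(1,\mathbf v_i,\mathbf v_{i+1},\mathbf v_{i+2},\mathbf v_{i+3})
 \qquad(0\leq i\leq m-3)
\]
list four consecutive configurations of computation \(n\). Every window
of \(c=2r\) terms starts at an offset \(ri+o\), with \(0\leq i\leq m-3\)
and \(0\leq o\leq r\). For each \(o\), the offset, the terms in the
window, and the total length \(rm\) are fixed affine functions of \(i\)
and \(m\mathbf f_i\), with integer coefficients. Hence there is a
quantifier-free Presburger formula \(\Phi\) such that, for \(n\geq M\),
\[
 n\in X\quad\Longleftrightarrow\quad
 \Phi(i,m\mathbf f_i)\ \text{ for some }0\leq i\leq m-3.
\]
Call such an \(i\) a \emph{witness} for \(n\). Each atom of \(\Phi\) says
that an expression
\begin{equation}\label{eq:atom}
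 \alpha i+\beta+m\lambda(\mathbf f_i)
\end{equation}
is nonnegative or is divisible by a fixed modulus. Here \(\alpha,\beta\)
are integers and \(\lambda\) is an integer linear form. Let \(q\) be a
common multiple of the moduli that exceeds every \(|\alpha|+|\beta|\).
For \(n\geq q\), we have \(q\mid m\), so the congruences depend only on
\(i\bmod q\). Moreover, \(|\alpha i+\beta|<q(i+1)\), which gives the
following rule.
\begin{quote}
\((\ast)\) If \(m\geq q(i+1)\), then \eqref{eq:atom} has the sign of
\(\lambda(\mathbf f_i)\) when this is nonzero, and the sign of
\(\alpha i+\beta\) otherwise.
\end{quote}

We shall find \(H\) and \(n_0\) such that, whenever some \(n\geq n_0\) has
a witness \(i\), one of the following holds:
\begin{enumerate}
\item[(A)] \(X\) is cofinite;
\item[(B)] there is a \(k\in T_n\) with \(k\leq H\) such that \(X\)
contains every \(n'\geq n_0\) with \(k\in T_{n'}\).
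\end{enumerate}
This suffices. Indeed, suppose (A) fails, and let \(I\) be the set of
\(k\leq H\) such that \(X\) contains every \(n'\geq n_0\) with
\(k\in T_{n'}\). Then \(X\) and \(Y_I\) agree from \(n_0\) on.

We start with \(n_0\geq\max\{4,M,2q\}\) and increase it finitely many
times, independently of \(n\) and \(i\). There are three ranges for the
witness.

\paragraph{Witnesses before the display.}
Suppose \(i\leq t_n\). By Lemma~\ref{lem:run}(b), the vector
\(\mathbf f_i\) is the same in all computations \(n'\geq n\). Also
\(m_{n'}\geq N_{n'}t_{n'}\geq q(i+1)\). By \((\ast)\), \(i\) is a witness
for every \(n'\geq n\). So (A) holds.

\paragraph{Witnesses after the display.}
Suppose \(i\geq t_n+\ell_n+4\), and write \(N=N_n\). From time \(i\) on,
the state is \(\st Z\) and \(x=0\). By Lemma~\ref{lem:run}(c), each
\(\lambda(\mathbf f_i)\) is a fixed affine function \(\Lambda(i,N,m)\).
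Since \(|\alpha i+\beta|<qm\), the expression \eqref{eq:atom} is
nonnegative exactly when
\[
 \Lambda\geq q\quad\text{or}\quad
 \bigvee_{|k|<q}\bigl(\Lambda=k\ \wedge\ \alpha i+\beta+km\geq0\bigr).
\]
This is a Presburger formula in \((i,N,m)\). So the existence of a witness
in the present range is a fixed Presburger property of the triple
\[
 (N_n,\ t_n+\ell_n,\ m_n).
\]
Its entries are positive multiples of \(n!\), and the ratio of each entry
to the preceding one tends to infinity. Every linear inequality and every
congruence therefore has an eventually constant truth value on these
triples. By quantifier elimination, so does the property. Take \(n_0\)
beyond the point where it becomes constant. A witness in this range then
implies (A).

\paragraph{The information available during the display.}
It remains to consider \(t_n<i<t_n+\ell_n+4\). Here \(i+1\leq2t_n\), so
\((\ast)\) applies. Since \(i>q\), the sign of \(\alpha i+\beta\) is
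independent of \(n\) and \(i\). Let \(x\) be the value of that register
at time \(i\), and again write \(N=N_n\). By Lemma~\ref{lem:run}(c,d),
\[
 \lambda(\mathbf f_i)=\gamma_1m+\gamma_2i+(\gamma_3x+\gamma_4N)+\gamma_5,
\]
where the integers \(\gamma_1,\ldots,\gamma_5\) depend only on
\(\lambda\), the state at time \(i\), and the first three digits of
\(x/N\). (Recall that \(e\) is fixed.) Only finitely many such tuples
occur. We have \(m/i\geq N/2\), \(i/N\geq N\), and \(0\leq x<N\), while
\(\gamma_3x+\gamma_4N\) is a multiple of \(n!\). Thus, if \(n_0\) is large
enough, \(\lambda(\mathbf f_i)\) has the sign of the first nonzero term of
\[
 \gamma_1,\qquad\gamma_2,\qquad\gamma_3x/N+\gamma_4,\qquad\gamma_5,
\]
and is zero if all four vanish.

The third term compares \(x/N\) with one of finitely many rational
thresholds. Only thresholds in \([0,1)\) matter. Choose \(H\geq3\) so that
each dyadic one has denominator dividing \(2^H\), and each nondyadic one
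has two separate runs of ones among its first \(H\) digits. Require
\(n_0\geq H+q\). Any \(H\) consecutive digits of \(s_n000\cdots\) meet at
most one run of ones. So the first \(H\) digits of \(x/N\) differ from
those of each nondyadic threshold, and decide the comparison with it. For
a dyadic threshold, it is enough to know in addition whether some later
digit of \(x/N\) is a one.

Consequently, in this range the truth of \(\Phi(i,m\mathbf f_i)\) depends
only on the following data, which we call the \emph{view} at time \(i\):
the state, \(i\bmod q\), the first \(H\) digits of \(x/N\), and whether a
later digit is a one.

\paragraph{Finding the same view in other computations.}
The views in states \(\st C_1,\st C_2,\st C_3\) are the same for all
\(n\geq n_0\), so a witness there implies (A). Otherwise
\(i=t_n+4+j\) with \(0\leq j<\ell_n\). The visible digits are those in
positions \(j+1,\ldots,j+H\) of \(s_n000\cdots\), and
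\(i\equiv j+4\pmod q\). Let \(n'\geq n_0\). In both \(s_n\) and
\(s_{n'}\), every run of ones ends at a position divisible by \(q\).
There are four cases.
\begin{enumerate}
\item The visible digits meet a run of ones of length \(k\leq H\). Then
\(k\in T_n\), and this is not the last run. If \(k\in T_{n'}\), the same
view occurs at the same offset from the run of length \(k\) in
\(s_{n'}\).
\item They include the last one of a run of length greater than \(H\). If
this is the last run of \(s_n\), the same view occurs at the end of the
last run of \(s_{n'}\). If not, it occurs at the end of the run of length
\(n'+1\).
\item They include the first one of a run of length \(k>H\). Choose
\(k'\equiv k\pmod q\) with \(n'<k'\leq2n'\). The same view occurs at the
start of the run of length \(k'\) in \(s_{n'}\).
\item Otherwise they are \(0^H\) or \(1^H\), and a later digit is a one.
The word \(s_{n'}\) begins with at least \(H+q\) zeros, and its run of
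length \(n'+1\) has at least \(H+q\) ones and is not the last. So these
views occur with every residue modulo \(q\).
\end{enumerate}
The first case gives (B), and the others give (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribe}]
Define \(L\) and \(w_n\) by \eqref{eq:L}. Clearly (ii) implies (i).
Lemma~\ref{lem:window} and Proposition~\ref{prop:trace} show that (i)
implies (iii).

For \(k\geq1\), let \(\Psi_k\) say that the first of two rows represents
a configuration with state \(\st Z\) and
\[
 (2^{k+1}-2)\,y\leq2^{k+2}x<(2^{k+1}-1)\,y .
\]
This uses four inequalities, and says that the digits of \(x/y\) begin
with \(01^k0\). By Lemmas~\ref{lem:tests}(a) and~\ref{lem:run}(d), we have
\(w_n\in J_{\Psi_k}\) exactly when \(s_n\) has a maximal run of \(k\)
ones. For \(n\geq k\), this means \(k\in T_n\). So if (iii) holds, the
language in (ii) differs by finitely many words from \(U_c\) or from
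\(L\cup\bigcup_{k\in I}J_{\Psi_k}\). It is therefore a one-counter
language.
\end{proof}

\section{Linear languages and rational relations}\label{sec:linear}

We repeat the construction in the monoid \(\{a,b\}^*\times\{a,b\}^*\). A
block is now a pair \((a^pb,a^qb)\) with \(p,q\geq1\), balanced if
\(p=q\). Let \(F\) be the set of blocks and \(E\) the set of balanced
blocks. Define \(U_c'=E^*F^cE^*\), and let \(\word{\mathbf p}\) be the
product of the balanced blocks with exponents \(p_1,\ldots,p_\mu\).
Identify a pair \((u,v)\) with the word \(u\#v^R\), where \(v^R\) is the
reversal of \(v\). Every rational relation then becomes a linear
language, and the members of \(U_c'\) have the form
\begin{equation}\label{eq:mirror}
 a^{p_1}b\cdots a^{p_\mu}b\ \#\ ba^{q_\mu}\cdots ba^{q_1}.
\end{equation}

\begin{lemma}\label{lem:linear}
If \(K\subseteq U_c'\) is linear, then
\(\{\mathbf p:\word{\mathbf p}\in K\}\) is \(c\)-local.
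\end{lemma}

\begin{proof}
Take a grammar with set of variables \(V\) and rules of the forms
\(X\to sY\), \(X\to Ys\), and \(X\to\varepsilon\), where \(s\) is a
letter. Fix a derivation of \(\word{\mathbf p}\). A \emph{phase} is a
maximal sequence of consecutive steps producing the letter \(a\). A phase
is \emph{central for \(j\)} if, before it, exactly \(j-1\) letters \(b\)
and no \(\#\) have been produced on each side of the variable. Any other
phase contributes to at most one of the two runs \(a^{p_j}\) and
\(a^{q_j}\) in \eqref{eq:mirror}.

\paragraph{Wide indices are close together.}
While one side of the derivation stays within a run of \(a\)'s, the other
side produces at most \(|V|\) letters \(b\). Otherwise two steps producing
\(b\) would start from the same variable. Repeating the loop between them
would give a word with more than one \(\#\), or with different numbers of
\(b\)'s before and after \(\#\). So each side contributes to a given run
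in at most \(|V|+2\) phases.

Put \(C=4|V|(|V|+2)\). Call \(j\) \emph{wide} if more than \(C\) letters
of its two runs are produced outside its central phase. In that case some
noncentral phase produces more than \(|V|\) of them. It thus contains a
loop whose repetition changes \(p_j-q_j\) and preserves the number of
blocks. Given two wide indices, insert \(k_1\) and \(k_2\) copies of their
loops. Each of the two differences becomes a nonzero linear form in
\((k_1,k_2)\), so both can be made nonzero at once. Since
\(K\subseteq U_c'\), all wide indices lie among \(c\) consecutive ones.

\paragraph{Replacing the other blocks.}
If \(j\) is not wide and \(p_j>C\), its central phase has the form
\begin{equation}\label{eq:central}
 X\Rightarrow^*a^{p-\alpha}Ya^{p-\beta},\qquad 0\leq\alpha,\beta\leq C,
\end{equation}
with \(p=p_j\). For fixed \(X,Y,\alpha,\beta\), the set of \(p>C\)
satisfying \eqref{eq:central} is ultimately periodic by Parikh's theorem.
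Choose \(M>C\) so that these sets are unions of \(M\)-classes. Whenever
\eqref{eq:central} holds for all \(p\) in an infinite class \(\gamma\),
add a rule
\[
 X\to\triangleleft_{\gamma,\alpha}\,Y\,\triangleright_{\gamma,\beta}
\]
with new terminals.

Given \(\sigma\), let \(S\) consist of the tuples
\((i,\mu,x_1,\ldots,x_c)\) for which the extended grammar generates a word
of the shape \eqref{eq:mirror}, with the runs filled in as follows. For
\(1\leq k\leq c\), both runs of index \(i+k\) are \(a^{x_k}\). For any
other index \(j\), both runs are \(a^p\) if \(\sigma_j=\{p\}\). If
\(\sigma_j\) is infinite, the left and right runs are replaced by words of
the forms
\[
 a^k\,{\triangleleft_{\sigma_j,\alpha}}\,a^{\alpha-k}
 \qquad\text{and}\qquad
 a^l\,{\triangleright_{\sigma_j,\beta}}\,a^{\beta-l}.
\]
The new terminals are produced in nested pairs, so the two at index \(j\)
come from the same step. That step can be expanded by \eqref{eq:central}
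for any \(p\in\sigma_j\). This proves the implication from right to left
in \eqref{eq:local}. For the converse, choose a window containing the wide
indices, and contract the central phases of the indices \(j\) outside it
with \(p_j\geq M\).

A finite transducer can check the required form separately on the two
sides of \(\#\), recording a list \((i,\mu,x_1,\ldots,x_c)\) for each side
as letter counts. Applying Parikh's theorem and equating the two lists
shows that \(S\) is a Presburger set.
\end{proof}

\begin{proposition}\label{prop:linear}
Theorem~\ref{thm:prescribe} remains true with \(U_c'\) in place of
\(U_c\), linear languages in place of context-free languages, and rational
relations in place of one-counter languages.
\end{proposition}

\begin{proof}
The relations \(E\), \(F\), and \(F\setminus E\) are rational. To obtain a
rational basic test, write the inequality as
\(f(\mathbf p)\geq g(\mathbf p)\), where \(f\) and \(g\) are affine with
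nonnegative coefficients, and test \(f(\mathbf p)\geq g(\mathbf q)\)
instead. This relation is the composition of three rational relations: a
transduction from the first component to \(a^{f(\mathbf p)}\), the
relation \(\{(a^k,a^l):k\geq l\}\), and the inverse of a transduction from
the second component to \(a^{g(\mathbf q)}\).

The proof of Lemma~\ref{lem:tests} builds its languages from these sets by
union, product, and star, so it now yields rational relations. Rational
relations are also closed under finite changes. The proof of
Theorem~\ref{thm:prescribe} therefore applies, with
Lemma~\ref{lem:linear} in place of Lemma~\ref{lem:window}.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

\subsection{Choosing the finite sets}

\begin{lemma}\label{lem:represent}
Let \(P\) be a \(\Sigma^0_2\)-presentable bounded semilattice with at
least two elements. There is a computable sequence of sets
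\(T_n\subseteq\{1,\ldots,n\}\), all containing \(1\), such that \(P\) is
isomorphic to the set of \(=^*\)-classes of the sets \(Y_I\), ordered by
\(\subseteq^*\).
\end{lemma}

\begin{proof}
Take a presentation \(g_1,g_2,\ldots\). The greatest element is a fixed
finite join of generators, so we may add it to the sequence and assume
that it is \(g_1\). Call a pair \((k,I)\) \emph{true} if \(g_k\leq g_I\).

\paragraph{Approximating the true pairs.}
By Post's theorem, some machine with the halting set as its oracle
enumerates the true pairs. Let \(\kappa_1,\kappa_2,\ldots\) be a
computable enumeration of the halting set without repetitions. Run the
machine for \(s\) steps with oracle \(\{\kappa_1,\ldots,\kappa_s\}\),
stopping early if it queries a number at least \(\kappa_s\). Let \(A_s\)
be the finite set of pairs it outputs.

Since \(\kappa_s\to\infty\), every true pair belongs to all but finitely
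many \(A_s\). There are infinitely many \(s\) with
\(\kappa_{s'}>\kappa_s\) for all \(s'>s\); call them \emph{true stages}.
At a true stage all the oracle answers are correct, so \(A_s\) contains
only true pairs.

\paragraph{Defining the sets.}
For \(I\subseteq\{1,\ldots,s\}\), let \(C_{s,I}\) be the least set
\(C\supseteq I\) such that \((k,J)\in A_s\) and \(J\subseteq C\) imply
\(k\in C\). It is finite and can be computed from \(s\) and \(I\). At a
true stage,
\begin{equation}\label{eq:sound}
 k\in C_{s,I}\quad\Longrightarrow\quad g_k\leq g_I.
\end{equation}
For \(s=1,2,\ldots\) in turn, list those sets \(C_{s,I}\) that do not
contain \(1\), allowing repetitions. The list is infinite, because it
receives \(C_{s,\varnothing}\) at every true stage. Call its terms
\(C_4,C_5,\ldots\), and put
\[
 T_n=\{1,\ldots,n\}\setminus C_n.
\]

Suppose \(g_k\leq g_I\). For all large \(n\), the inclusion
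\(I\subseteq C_n\) implies \(k\in C_n\). Hence
\(Y_{\{k\}}\subseteq^*Y_I\). Suppose instead that \(g_k\not\leq g_I\). By
\eqref{eq:sound}, at every sufficiently large true stage the set
\(C_{s,I}\) contains neither \(k\) nor \(1\). It is therefore listed, and
so \(Y_{\{k\}}\setminus Y_I\) is infinite. It follows that
\(g_J\leq g_I\) if and only if \(Y_J\subseteq^*Y_I\), for all finite \(I\)
and \(J\). Thus \(g_I\mapsto Y_I\) induces the required isomorphism.
\end{proof}

\subsection{The classification and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(P\) be a \(\Sigma^0_2\)-presentable bounded semilattice. If it has
one element, take equal endpoints. Otherwise apply
Theorem~\ref{thm:prescribe} to the sets given by
Lemma~\ref{lem:represent}. Since \(Y_{\{1\}}\) is cofinite, the classes of
the sets in (iii) are exactly those of the sets \(Y_I\). So \([L,U_c]\) is
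isomorphic to \(P\), both as an interval of the context-free languages and
as an interval of the one-counter languages. Proposition~\ref{prop:linear}
gives the same conclusion for linear languages and rational relations.

Conversely, consider an interval \([L,U]\) of any of the four families,
viewing relations as languages as before. It is a bounded semilattice,
with join induced by union. Let \(K_1,K_2,\ldots\) be an effective list of
the members of the family over the alphabet of \(U\). Define
\[
 G_k=L\cup\{w\in K_k:\text{every word of }K_k
 \text{ of length at most }|w|\text{ lies in }U\}.
\]
If \(K_k\subseteq U\), then \(G_k=L\cup K_k\). Otherwise \(G_k\) is
obtained from \(L\) by adding finitely many words of \(U\). So the
languages \(G_k\) are exactly the members of the family between \(L\) and
\(U\). Membership of \(w\) in \(G_k\) is decidable from \(w\) and \(k\).
The relation \(G_k\subseteq^*L\cup\bigcup_{i\in I}G_i\) says that there is
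a length beyond which no word violates the inclusion, so it is
\(\Sigma^0_2\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
(a) One direction is clear. Suppose a sentence fails in some bounded
semilattice. Its negation is then consistent with the finitely many axioms
for bounded semilattices. Henkin's construction of a complete extension
with witnessing constants can be carried out with the halting set as an
oracle. In the resulting model, let \(g_k\) be the value of the \(k\)th
constant. The relation \(g_k\leq g_I\) is decidable with that oracle, and
hence is \(\Sigma^0_2\). By Theorem~\ref{thm:main}, the model is
isomorphic to an interval.

(b) Call a bounded semilattice \emph{special} if it has at least three
elements and its greatest element is not the join of two smaller ones.
Adjoining new least and greatest elements to a lattice gives a special
semilattice. So a sentence \(\varphi\) holds in all lattices exactly when
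all special semilattices satisfy ``if the elements other than the least
and the greatest form a lattice, then \(\varphi\) holds in it.'' The
theory of lattices is undecidable \cite{tarski}, and hence so is that of
special semilattices.

In the quotient by \(=^*\), one can say that every special interval
satisfies \(\varphi\). By (a), this is true exactly when \(\varphi\) holds
in all special semilattices. So the quotient has an undecidable theory.

For inclusion itself, we define \(\subseteq^*\) within special intervals.
Fix \(L\subseteq U\), and let all variables range over the context-free
languages between them. A \emph{complement} of \(K\) is a \(K'\) such that
\(K\cup K'=U\) and \(L\) is the only common lower bound of \(K\) and
\(K'\). Since single words can be added to \(L\), the latter means
\(K\cap K'=L\). Call \(Z\) \emph{small} if every \(K\subseteq Z\) has a
complement, and write \(K\preceq K'\) if \(K\subseteq K'\cup Z\) for some
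small \(Z\). These notions are first-order in \(\subseteq\), with
parameters \(L\) and \(U\).

Every \(Z=^*L\) is small. Suppose \([L,U]\) is special. Then a language
with a complement is \(=^*L\) or \(=^*U\), while every \(Z\neq^*L\)
contains a language that is neither. So the small languages are exactly
those \(=^*L\), and \(\preceq\) coincides with \(\subseteq^*\). Now
consider the sentence ``for all \(L\subseteq U\), if \(\preceq\) is a
preorder whose quotient is a special semilattice, then this quotient
satisfies \(\varphi\).'' It is true if \(\varphi\) holds in all special
semilattices. Otherwise, by (a), \(\varphi\) fails in a special interval,
and the sentence is false.

(c) The problem is \(\Sigma^0_3\): it asks for a grammar satisfying two
inclusions, which are \(\Pi^0_1\), and two conditions of infinite
difference, which are \(\Pi^0_2\). Every \(\Sigma^0_3\) set can be written
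as
\[
 \{z:\text{for some }k\geq1,\ \rho(z,k,n)
 \text{ holds for infinitely many }n\}
\]
with \(\rho\) decidable \cite{soare}. Given \(z\), put
\[
 T_{2n}=\{k:1\leq k\leq2n,\ \rho(z,k,n)\},\qquad
 T_{2n+1}=\varnothing\qquad(n\geq2),
\]
and construct \(L\) by Theorem~\ref{thm:prescribe}. No \(Y_I\) is
cofinite. So \eqref{eq:bucher} has a context-free solution for \(U=U_c\)
exactly when some \(Y_{\{k\}}\) is infinite, that is, exactly when \(z\)
belongs to the given set.
\end{proof}

\section{Declaration of AI usage}

The new results, their proofs, and the text were produced by the language
model Claude. The proofs have not been refereed or formally verified.

\end{document}
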